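\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref,bussproofs}

\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\seq}{\vartriangleright}
\newcommand{\wit}{\mathrm{w}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\EvenT}{\mathrm{EvenTree}}
\newcommand{\EvenB}{\mathrm{EvenBall}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Int}{\mathbb{Z}}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hen}{Hen}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Henkin witnesses and successor-invariant first-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Order-invariant first-order logic describes finite structures with the help of a linear order, provided that the outcome does not depend on the order chosen. Successor-invariant logic does the same with a successor relation. Both exceed first-order logic, by results of Gurevich and Rossman, but it has been an open problem whether they differ from each other. In this paper, we show that they do, already on undirected graphs. The proof rests on quantifier elimination. On complete binary trees, a single Henkin witness function detects the parity of the height. A suitably chosen successor relation, by contrast, can be defined in a theory whose own terms witness every quantifier and cannot detect that parity. The same terms show that a successor relation and Henkin witnesses together are still weaker than an order, and that Henkin witnesses are weaker than Hilbert's $\epsilon$-operator.
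\end{abstract}

\section{Introduction}

A finite structure stored in a computer comes with more than its own relations: its elements are arranged in some order. A query may consult this arrangement, as long as the answer does not depend on it. \emph{Order-invariant} first-order logic formalises this discipline. Its sentences may mention a linear order $<$ on the domain, but on each finite structure they must take the same truth value for all such orders. If we grant access only to the step from one element to the next, we obtain \emph{successor-invariant} logic. If we grant access only to a function that picks an element from each non-empty set, we obtain \emph{$\epsilon$-invariant} logic.

Each of these devices adds expressive power to first-order logic. This was proved by Gurevich for orders (see \cite[Ch.~5]{Libkin}), by Otto for choice functions \cite{Otto}, and by Rossman for successor relations \cite{Rossman}. A further example for orders, concerning binary trees, is due to Potthoff \cite{Potthoff, Schweikardt}. Since an order defines its own successor relation, every successor-invariant property is order-invariant. Rossman's theorem leaves open whether this inclusion is proper, and to the best of our knowledge the question has not been answered since. We refer to \cite{Eickmeyer, Grange, Schweikardt} for accounts of the two logics.

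The known limitations of successor-invariance do not decide the matter. Locality holds for order-invariant logic as well \cite{GS}. So does the collapse to first-order logic on trees presented by their child relation \cite{BS}. Grange proved that successor-invariant logic collapses to first-order logic on classes of bounded degree \cite{Grange}, but the examples of Gurevich and Potthoff have unbounded degree. To separate the two logics, one has to take structures on which \emph{every} order is informative and find on them a successor relation that is not.

Our approach has a parallel in proof theory. Paoli and P\v{r}enosil \cite{PP} repair the non-invertibility of the quantifier rules in a sequent calculus for Strict-Tolerant Logic by adding, in stages, a Henkin witness for each quantified formula. A quantified formula can then be exchanged, in both directions, for one of its instances. They also observe that a model may have several Henkin expansions. We adapt their definition of these expansions. The freedom in the choice of witnesses gives rise to one more invariant logic, and a single witness turns out to be enough to define Potthoff's property. For the lower bounds, we look for structures in which witnesses can be chosen from a stock of explicit terms. There the quantifiers can be removed altogether, and what a sentence can say about the structure is reduced to a calculation with closed terms.

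Write $\Inv(<)$, $\Inv(S)$, $\Inv(\epsilon)$ and $\Inv(\wit)$ for the properties that are invariantly definable with an order, a successor relation, a choice function and Henkin witnesses, respectively, and $\Inv(S,\wit)$ for those definable with a successor relation and witnesses together. We prove that
\[
\Inv(S) \subsetneq \Inv(S,\wit) \subsetneq \Inv(<) \qquad \text{and} \qquad \Inv(\wit) \subsetneq \Inv(\epsilon).
\]
In particular, \emph{successor-invariant first-order logic is strictly weaker than order-invariant first-order logic}. The successor relation responsible for this is easy to describe. Identify the nodes at depth $\gamma$ of a complete binary tree with the residues modulo $2^{\gamma}$, and run through each level by adding $1$. Apart from the jumps between levels, this moves the tree by an automorphism, and it offers no uniform way of telling two siblings apart.

After defining the invariant logics (\S~\ref{sec: invariance}), we introduce a theory $\W$ of the integers modulo $2^h$ and show that its terms witness all its quantifiers (\S~\ref{sec: theory}). The arguments there adapt standard methods from the model theory of valuations \cite{Kaplansky, vdD}. We then define two properties by means of Potthoff's zigzag paths (\S~\ref{sec: properties}), and prove the separations (\S~\ref{sec: separation}). The latter section ends with a comparison to a related quantifier elimination theorem of Alouf and d'Elb\'ee \cite{AdE}.

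\section{Invariant Definability: Its Variants and Their Inclusions}\label{sec: invariance}

Equality is a logical symbol throughout, and domains are non-empty. A \emph{property} is an isomorphism-closed class of finite $\sigma$-structures, for some finite relational signature $\sigma$. The class of first-order definable properties is denoted by $\FO$.

A \emph{successor relation} on a finite set $A$ is a relation $\set{\langle a_i, a_{i+1} \rangle}{1 \leq i < n}$, where $a_1, \dots, a_n$ lists $A$ without repetitions. A \emph{choice function} on $A$ is a map $\epsilon$ from the subsets of $A$ to $A$ such that $\epsilon(X) \in X$ whenever $X \neq \emptyset$. An \emph{$\epsilon$-formula} is built like a first-order formula, except that it may contain terms $\epsilon_x \varphi(x,\bar{y})$, where $\varphi$ is again an $\epsilon$-formula. At a tuple $\bar{b}$, such a term denotes the element chosen from the set defined by $\varphi(x,\bar{b})$.

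The next definition is adapted from \cite{PP}. As our logic is two-valued, existential witnesses suffice. On the other hand, we let a witness take the free variables of its formula as arguments, so that it is a Skolem function.

\begin{definition}
Let $\sigma$ be a signature. Put $\sigma_0 \assign \sigma$, and obtain $\sigma_{i+1}$ from $\sigma_i$ by adding a function symbol $\wit(\exists x\,\varphi)$ for each $\sigma_i$-formula $\exists x\,\varphi(x,\bar{y})$ that does not have one yet. Its arity is the number of free variables $\bar{y}$. Let $\Hen \sigma \assign \bigcup_{i \in \omega} \sigma_i$. A \emph{Henkin expansion} of a $\sigma$-structure is an expansion to $\Hen \sigma$ in which, for every formula $\exists x\,\varphi(x,\bar{y})$ and every tuple $\bar{b}$,
\[
\exists x\,\varphi(x,\bar{b}) \text{ holds} \iff \varphi(\wit(\exists x\,\varphi)(\bar{b}),\bar{b}) \text{ holds}.
\]
\end{definition}

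Henkin expansions can be built stage by stage, with any choice of witnesses at each stage. Unlike the value of an $\epsilon$-term, a witness may depend on the formula and on its parameters, and not just on the set they define. In this respect it resembles the witness operator of Abiteboul and Vianu \cite{AV}; see also \cite{BG} for a study of choice operators.

\begin{definition}
A property $\mathcal{P}$ of $\sigma$-structures belongs to $\Inv(<)$ if there is a sentence $\Phi$ in the signature $\sigma \cup \{ < \}$ such that, for every finite $\sigma$-structure $\mathsf{A}$ and every linear order on its domain, $\Phi$ holds in the resulting expansion if and only if $\mathsf{A} \in \mathcal{P}$. We define four more classes in the same way:
\begin{itemize}
\item $\Inv(S)$, using $(\sigma \cup \{ S \})$-sentences and arbitrary successor relations $S$;
\item $\Inv(\epsilon)$, using $\epsilon$-sentences and arbitrary choice functions;
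\item $\Inv(\wit)$, using $(\Hen \sigma)$-sentences and arbitrary Henkin expansions of $\mathsf{A}$;
\item $\Inv(S,\wit)$, using $\Hen(\sigma \cup \{ S \})$-sentences, arbitrary successor relations $S$ and arbitrary Henkin expansions of $\langle \mathsf{A}, S \rangle$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemma: inclusions}
$\Inv(S) \cup \Inv(\wit) \subseteq \Inv(S,\wit) \subseteq \Inv(<)$ and $\Inv(\wit) \subseteq \Inv(\epsilon) \subseteq \Inv(<)$.
\end{lemma}

\begin{proof}
The first inclusion holds because a sentence need not use all the available symbols. A linear order defines a successor relation. It also defines the choice function that takes least elements and sends $\emptyset$ to the least element of the domain. A choice function yields a Henkin expansion if we read $\wit(\exists x\,\varphi)(\bar{y})$ as $\epsilon_x \varphi$. The other inclusions follow on replacing the auxiliary symbols by these definitions, from the inside out.
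\end{proof}

The results recalled in the introduction can now be stated as follows.

\begin{theorem}[Gurevich, see \cite{Libkin}; \cite{Otto}; \cite{Rossman}]\label{thm: known}
Each of $\Inv(<)$, $\Inv(\epsilon)$ and $\Inv(S)$ properly contains $\FO$.
\end{theorem}

To show that a property is not in $\Inv(S)$, it is enough to find a sequence of structures that alternately have and lack it, together with successor relations on them, along which every sentence eventually keeps a constant truth value. The next section supplies the source of such sequences.

\section{The Theory $\W$}\label{sec: theory}

In an arbitrary Henkin expansion the quantifiers are trivial, but the witnesses themselves may carry a great deal of information. We want witnesses that are under our control. In the structures below, the only thing that a witness has to do is to leave a known point at a prescribed binary digit, and this is accomplished by adding a power of $2$.

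\subsection{Presentation of the theory}

For a non-zero rational number $q$, let $\ord q$ be the exponent of $2$ in $q$. For $h \geq 1$, the structure $\mathsf{Z}_h$ has two sorts: the \emph{points}, which are the elements of $\Int/2^h\Int$, and the \emph{levels} $0, \dots, h$. For a point $a$, let $v(a)$ be the greatest level $\gamma$ such that $a$ is a multiple of $2^{\gamma}$. Thus $v(0) = h$. The language $\Lang$ has symbols for:
\begin{itemize}
\item the point $0$ and the levels $\bot \assign 0$ and $\top \assign h$;
\item the order $\leq$ on levels;
\item the functions $\gamma \mapsto \min(\gamma + 1, h)$ and $\gamma \mapsto \max(\gamma - 1, 0)$ on levels, whose $j$-fold iterates will be written $\gamma + j$ and $\gamma - j$;
\item the function $\nu(a,b) \assign v(a - b)$ from pairs of points to levels;
\item the functions $a \oplus \gamma \assign a + 2^{\gamma}$ and $a \ominus \gamma \assign a - 2^{\gamma}$.
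\end{itemize}
Addition of two arbitrary points is not part of $\Lang$. It is convenient for calculations, however, so we let $\Lang^{+}$ be $\Lang$ together with the group operations on points and the maps $v$ and $\gamma \mapsto 2^{\gamma}$. The following hold in every $\mathsf{Z}_h$:
\begin{enumerate}
\item[(V1)] $v(a) = \top$ if and only if $a = 0$, and $v(-a) = v(a)$;
\item[(V2)] if $v(a) \neq v(b)$, then $v(a + b) = \min(v(a), v(b))$;
\item[(V3)] $2^{\gamma} + 2^{\gamma} = 2^{\gamma + 1}$, and $v(m \cdot 2^{\gamma}) = \gamma + \ord m$ for each integer $m \neq 0$;
\item[(V4)] if $v(a) = \gamma < \top$, then $v(a - 2^{\gamma}) > \gamma$.
\end{enumerate}

\begin{definition}
$\W^{+}$ is the set of $\Lang^{+}$-sentences that hold in $\mathsf{Z}_h$ for all sufficiently large $h$, and $\W$ is the set of universal $\Lang$-sentences in $\W^{+}$.
\end{definition}

Observe that $\W^{+}$ is consistent and closed under logical consequence.

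\begin{lemma}\label{lemma: ambient}
Every model of $\W$ is a substructure of the $\Lang$-reduct of a model of $\W^{+}$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, $\W^{+}$ is inconsistent with a finite part of the atomic diagram of the model. The universal closure of the negation of that part then belongs to $\W$ and fails in the model.
\end{proof}

Whenever we consider a model of $\W$, we fix such an extension and calculate in its group of points, where (V1)--(V4) are available. The \emph{block} of a level $\gamma$ is $\set{\gamma + j}{j \in \Int}$. Blocks are convex, and a block containing neither $\bot$ nor $\top$ is ordered like $\Int$. If $\mathsf{A}$ is a substructure, we denote its set of points by $P_{\mathsf{A}}$ and its set of levels by $\Gamma_{\mathsf{A}}$. The latter is a union of blocks, and contains $\bot$ and $\top$.

\subsection{Invertibility and completeness}

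In the next two lemmas, $\mathsf{M}$ and $\mathsf{M}'$ are models of $\W$, the model $\mathsf{M}'$ is $\aleph_1$-saturated, and $f \colon \mathsf{A} \to \mathsf{A}'$ is an isomorphism between countable substructures of $\mathsf{M}$ and $\mathsf{M}'$. We say that $f$ \emph{extends to} an element of $\mathsf{M}$ if it extends to another such isomorphism whose domain contains that element.

\begin{lemma}\label{lemma: level}
The isomorphism $f$ extends to every level $\gamma$ of $\mathsf{M}$.
\end{lemma}

\begin{proof}
Suppose that $\gamma \notin \Gamma_{\mathsf{A}}$. We first look for a level $\gamma'$ of $\mathsf{M}'$ such that $f(\alpha) < \gamma' < f(\beta)$ whenever $\alpha, \beta \in \Gamma_{\mathsf{A}}$ and $\alpha < \gamma < \beta$. Finitely many of these conditions are met by $f(\alpha + 1)$, for the greatest $\alpha$ involved, because $\alpha + 1 \in \Gamma_{\mathsf{A}}$ and hence $\alpha < \alpha + 1 < \gamma$. So $\gamma'$ exists by saturation, and it lies outside $\Gamma_{\mathsf{A}'}$. The blocks of $\gamma$ and $\gamma'$ are convex, ordered like $\Int$, and disjoint from $\Gamma_{\mathsf{A}}$ and $\Gamma_{\mathsf{A}'}$ respectively. Therefore $\gamma + j \mapsto \gamma' + j$ extends $f$ to an isomorphism on the enlarged sets of levels.

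For a dyadic rational $q = m \cdot 2^{j}$, where $m, j \in \Int$, put $q \cdot 2^{\gamma} \assign m \cdot 2^{\gamma + j}$. By (V3), this is well defined and additive in $q$, and $v(q \cdot 2^{\gamma}) = \gamma + \ord q$ for $q \neq 0$. Let $\mathsf{B}$ have as levels $\Gamma_{\mathsf{A}}$ and the block of $\gamma$, and as points all the sums
\[
a + q \cdot 2^{\gamma}, \qquad a \in P_{\mathsf{A}}, \quad q \in \Int[\tfrac{1}{2}].
\]
These belong to $\mathsf{M}$, since they are obtained from $a$ by means of $\oplus$ and $\ominus$. For $a, b \in P_{\mathsf{A}}$, the level $\nu(a,b)$ lies in $\Gamma_{\mathsf{A}}$ and so outside the block of $\gamma$. Hence, by (V2),
\begin{equation}\label{eq: nu}
\nu(a + q \cdot 2^{\gamma},\, b + r \cdot 2^{\gamma}) =
\begin{cases}
\nu(a,b) & \text{if } q = r; \\
\min(\nu(a,b),\, \gamma + \ord(q - r)) & \text{if } q \neq r.
\end{cases}
\end{equation}
This equals $\top$ only if $a = b$ and $q = r$, so each point of $\mathsf{B}$ has a unique representation. Moreover, for $\alpha \in \Gamma_{\mathsf{A}}$ and $j \in \Int$,
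\begin{equation}\label{eq: shift}
\begin{aligned}
(a + q \cdot 2^{\gamma}) \oplus \alpha & = (a \oplus \alpha) + q \cdot 2^{\gamma}, \\
(a + q \cdot 2^{\gamma}) \oplus (\gamma + j) & = a + (q + 2^{j}) \cdot 2^{\gamma},
\end{aligned}
\end{equation}
and similarly for $\ominus$. Thus $\mathsf{B}$ is a countable substructure of $\mathsf{M}$. Equations \eqref{eq: nu} and \eqref{eq: shift} hold equally for $\mathsf{A}'$ and $\gamma'$. Consequently $a + q \cdot 2^{\gamma} \mapsto f(a) + q \cdot 2^{\gamma'}$, together with the above map on levels, is the required extension.
\end{proof}

\begin{lemma}\label{lemma: point}
The isomorphism $f$ extends to every point $c$ of $\mathsf{M}$.
\end{lemma}

\begin{proof}
By countably many applications of Lemma~\ref{lemma: level}, we can extend $f$ to all the levels $\nu(c,a)$ with $a \in P_{\mathsf{A}}$. This may add new points to $\mathsf{A}$, so we repeat the process $\omega$ times and take the union. We may thus assume that
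\[
\nu(c,a) \in \Gamma_{\mathsf{A}} \quad \text{for all } a \in P_{\mathsf{A}}.
\]
If $c \in P_{\mathsf{A}}$, we are done. Otherwise the levels $\nu(c,a)$ have no greatest element. Indeed, if $\nu(c,a) = \gamma$, then $\gamma < \top$ and $a \oplus \gamma \in P_{\mathsf{A}}$, while $\nu(c, a \oplus \gamma) > \gamma$ by (V4).

We now look for a point $c'$ of $\mathsf{M}'$ such that
\begin{equation}\label{eq: limit}
\nu(c', f(a)) = f(\nu(c,a)) \quad \text{for all } a \in P_{\mathsf{A}}.
\end{equation}
Given $a_1, \dots, a_n \in P_{\mathsf{A}}$, pick $b \in P_{\mathsf{A}}$ with $\nu(c,b) > \nu(c,a_i)$ for all $i$. By (V1) and (V2), $\nu(b,a_i) = \nu(c,a_i)$, so $f(b)$ meets the conditions for $a_1, \dots, a_n$. Hence $c'$ exists by saturation. It lies outside $P_{\mathsf{A}'}$, since the right-hand side of \eqref{eq: limit} is never $\top$.

Let $D$ be the group generated by the points $2^{\alpha}$ with $\alpha \in \Gamma_{\mathsf{A}}$, and define $D'$ likewise from $\mathsf{A}'$. Adding an element of $D$ amounts to a sequence of applications of $\oplus$ and $\ominus$, and $0 \in P_{\mathsf{A}}$. It follows that $D \subseteq P_{\mathsf{A}}$, that $f$ maps $D$ onto $D'$, and that
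\[
a \pm e \in P_{\mathsf{A}} \quad \text{and} \quad f(a \pm e) = f(a) \pm f(e) \qquad \text{for } a \in P_{\mathsf{A}},\ e \in D.
\]
In particular, $c + D$ is a set of points of $\mathsf{M}$ disjoint from $P_{\mathsf{A}}$, and $c' + D'$ is a set of points of $\mathsf{M}'$ disjoint from $P_{\mathsf{A}'}$. For $a \in P_{\mathsf{A}}$, $e, e_1, e_2 \in D$ and $\alpha \in \Gamma_{\mathsf{A}}$ we have
\begin{align*}
\nu(c + e, a) & = \nu(c, a - e), \\
\nu(c + e_1, c + e_2) & = \nu(e_1, e_2), \\
(c + e) \oplus \alpha & = c + (e \oplus \alpha),
\end{align*}
and similarly for $\ominus$. So the points $P_{\mathsf{A}} \cup (c + D)$ and the levels $\Gamma_{\mathsf{A}}$ form a countable substructure. The same equations hold for $c'$. Together with \eqref{eq: limit}, they show that $c + e \mapsto c' + f(e)$ is the required extension.
\end{proof}

We use the following standard test \cite[Cor.~3.1.6]{Marker}, whose proof is the same for two sorts as for one. A theory has quantifier elimination provided that, for any two of its models $\mathsf{M}, \mathsf{M}'$, any tuple $\bar{b}$ in a common substructure and any quantifier-free formula $\psi$, if $\mathsf{M} \models \exists x\, \psi(x,\bar{b})$ then $\mathsf{M}' \models \exists x\, \psi(x,\bar{b})$.

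\begin{theorem}\label{thm: witnesses}
The theory $\W$ has quantifier elimination. Moreover, for every $\Lang$-formula $\varphi(x,\bar{y})$ there are $\Lang$-terms $t_1(\bar{y}), \dots, t_n(\bar{y})$ such that $\W$ proves
\[
\exists x\, \varphi(x,\bar{y}) \leftrightarrow \varphi(t_1(\bar{y}),\bar{y}) \lor \dots \lor \varphi(t_n(\bar{y}),\bar{y}).
\]
\end{theorem}

\begin{proof}
In the test we may assume that the common substructure is generated by $\bar{b}$, and hence countable. Passing to an elementary extension, we may also assume that $\mathsf{M}'$ is $\aleph_1$-saturated. By Lemma~\ref{lemma: level} or Lemma~\ref{lemma: point}, the identity map on the substructure extends to an element satisfying $\psi(x,\bar{b})$ in $\mathsf{M}$. Its image satisfies $\psi(x,\bar{b})$ in $\mathsf{M}'$. This proves the first claim.

If the second claim fails for $\varphi$, compactness yields a model $\mathsf{M}$ of $\W$ and a tuple $\bar{b}$ such that $\exists x\, \varphi(x,\bar{b})$ holds, but $\varphi(t(\bar{b}),\bar{b})$ fails for every term $t$ of the sort of $x$. The substructure generated by $\bar{b}$ is a model of $\W$, because $\W$ is universal. By quantifier elimination it is an elementary substructure of $\mathsf{M}$. It therefore contains an element satisfying $\varphi(x,\bar{b})$ in $\mathsf{M}$. But all its elements have the form $t(\bar{b})$, a contradiction.
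\end{proof}

In the terminology of sequent calculi, Theorem~\ref{thm: witnesses} says that over $\W$ the rule
\begin{prooftree}
\AxiomC{$\Pi \seq \Sigma, \varphi(t_1), \dots, \varphi(t_n)$}
\doubleLine
\UnaryInfC{$\Pi \seq \Sigma, \exists x\, \varphi$}
\end{prooftree}
is sound in both directions. The terms $t_1, \dots, t_n$ jointly do the work of a Henkin witness, with the advantage that we can compute their values.

\begin{theorem}\label{thm: completeness}
The theory $\W$ is complete. In particular, every $\Lang$-sentence has the same truth value in $\mathsf{Z}_h$ for all sufficiently large $h$.
\end{theorem}

\begin{proof}
We claim that, for all sufficiently large $h$:
\begin{itemize}
\item a given closed level term has in $\mathsf{Z}_h$ the value $j$, or the value $h - j$, where the alternative and $j \in \omega$ do not depend on $h$;
\item a given closed point term has in $\mathsf{Z}_h$ the value $m + q \cdot 2^{h}$ modulo $2^h$, where $m \in \Int$ and $q \in \Int[\frac{1}{2}]$ do not depend on $h$.
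\end{itemize}
The proof is a simultaneous induction on terms. The constants and the two functions on levels are clear. Applying $\oplus$ or $\ominus$ with the level $j$ changes $m$ by $\pm 2^{j}$, and applying them with the level $h - j$ changes $q$ by $\pm 2^{-j}$. As regards $\nu$, the difference of two points of the stated form is again of that form, and for large $h$
\[
v(m + q \cdot 2^{h}) =
\begin{cases}
\ord m & \text{if } m \neq 0; \\
h + \ord q & \text{if } m = 0 \text{ and } q \notin \Int; \\
h & \text{if } m = 0 \text{ and } q \in \Int.
\end{cases}
\]
This establishes the claim.

It follows that each comparison of two closed level terms eventually has a constant truth value. So does each equation $t = t'$ between closed point terms, since it is equivalent to $\nu(t,t') = \top$. Hence $\W$ contains each quantifier-free sentence or its negation, and it is complete by Theorem~\ref{thm: witnesses}. Finally, every consequence of $\W$ belongs to $\W^{+}$.
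\end{proof}

\section{The Properties $\EvenT$ and $\EvenB$}\label{sec: properties}

A \emph{binary tree} is a finite poset $\langle T, \preccurlyeq \rangle$ with a least element, the \emph{root}, such that the elements below any given element form a chain, and every element has either no or exactly two \emph{children} (upper covers). These conditions are first-order. Elements without children are \emph{leaves}. The tree is \emph{even} if all its leaves have even depth, the root having depth $0$. We denote the class of even binary trees by $\EvenT$.

A \emph{marking} of a binary tree is a set of nodes other than the root that contains exactly one child of each node which is not a leaf. The argument for the next lemma is Potthoff's \cite{Potthoff}; we include it for completeness.

\begin{lemma}\label{lemma: zigzag}
There is a sentence $\theta$ in the signature $\{ \preccurlyeq, M \}$ such that, for every binary tree and every marking $M$ of it, $\theta$ holds if and only if the tree is even.
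\end{lemma}

\begin{proof}
From each node $x$ there is a unique path $x = x_0, x_1, \dots, x_m$ to a leaf in which each $x_i$ with $i \geq 1$ is a child of $x_{i-1}$ and is marked just when $i$ is odd. Its endpoint is the unique leaf $z \succcurlyeq x$ satisfying two first-order conditions: every child $y$ of $x$ with $y \preccurlyeq z$ is marked; and whenever $x \prec y \prec y' \preccurlyeq z$ and $y'$ is a child of $y$, exactly one of $y, y'$ is marked. Let $E(x)$ say that this leaf is equal to $x$ or unmarked. Then $E(x)$ holds if and only if $m$ is even.

Let $\theta$ say that $E$ holds at the root and that, whenever $y$ is a child of $x$, exactly one of $E(x), E(y)$ holds. Thus $\theta$ holds if and only if $E$ defines the set of nodes of even depth. If the tree is even, then $m$ has the same parity as the depth of $x$, so $\theta$ holds. Conversely, $E$ holds at every leaf, so if $\theta$ holds then every leaf has even depth.
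\end{proof}

\begin{lemma}\label{lemma: tree upper}
$\EvenT \in \Inv(\wit)$.
\end{lemma}

\begin{proof}
Let $\kappa(x,z)$ say that $z$ is a child of $x$. In every Henkin expansion of a binary tree, the formula
\[
M(y) \assign \exists x\, \bigl( \kappa(x,y) \land y = \wit(\exists z\, \kappa)(x) \bigr)
\]
defines a marking. Substitute it in $\theta$, and conjoin the axioms for binary trees. By Lemma~\ref{lemma: zigzag}, the resulting sentence holds in a Henkin expansion of a finite structure if and only if that structure is an even binary tree.
\end{proof}

This proof depends on the fact that a node is a single element, and so receives a single witness. Our second property presents the same trees in such a way that a node has many names. Let $C$ be a ternary relation on a finite set $A$. A \emph{ball} is a set of the form $\set{c \in A}{C(a,b,c)}$, for some $a, b \in A$.

\begin{definition}
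$\langle A, C \rangle$ is a \emph{ball structure} if:
\begin{enumerate}
\item every ball is non-empty, and $A$ is a ball;
\item any two balls are disjoint or comparable under inclusion;
\item every ball with at least two elements is the union of two disjoint balls.
\end{enumerate}
\end{definition}

These conditions are first-order, since quantifiers over balls can be replaced by quantifiers over pairs. The balls of a ball structure, ordered by reverse inclusion, form a binary tree with root $A$. Indeed, the balls that include a given ball form a chain by (1) and (2), and one-element balls are leaves by (1). If $B$ is the disjoint union of the balls $B_1$ and $B_2$, then by (2) any ball meeting both includes both, so $B_1$ and $B_2$ are the children of $B$. We denote by $\EvenB$ the class of ball structures whose tree is even.

\begin{lemma}\label{lemma: ball upper}
$\EvenB \in \Inv(\epsilon)$.
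\end{lemma}

\begin{proof}
Given a choice function, mark that child of each non-leaf ball $B$ which contains $\epsilon(B)$. This is a marking. It is defined by an $\epsilon$-formula, because the term $\epsilon_z C(x,y,z)$ denotes $\epsilon(B)$ whichever pair $\langle x,y \rangle$ is used to name $B$. In $\theta$, replace each variable by a pair of variables, equality by equality of the balls named, $\preccurlyeq$ by reverse inclusion, and $M$ by this $\epsilon$-formula. Then conjoin the axioms for ball structures and apply Lemma~\ref{lemma: zigzag}.
\end{proof}

\section{Separation Theorems}\label{sec: separation}

\subsection{Successor relations}

Let $\mathsf{T}_h$ consist of the pairs $\langle \gamma, a \rangle$ with $0 \leq \gamma \leq h$ and $0 \leq a < 2^{\gamma}$, where
\[
\langle \gamma, a \rangle \preccurlyeq \langle \delta, b \rangle \iff \gamma \leq \delta \text{ and } a \equiv b \pmod{2^{\gamma}}.
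\]
For $\gamma < h$, the children of $\langle \gamma, a \rangle$ are $\langle \gamma + 1, a \rangle$ and $\langle \gamma + 1, a + 2^{\gamma} \rangle$. So $\mathsf{T}_h$ is a binary tree all of whose leaves have depth $h$. Let $S_h$ be the successor relation that lists the nodes in increasing order of $2^{\gamma} + a$. Observe that two siblings are half a level apart in this list. Had we made them adjacent, the successor relation would have defined a marking.

\begin{theorem}\label{thm: successor}
$\EvenT \notin \Inv(S)$. In particular, $\Inv(S) \subsetneq \Inv(<)$.
\end{theorem}

\begin{proof}
We interpret $\langle \mathsf{T}_h, S_h \rangle$ in $\mathsf{Z}_h$ by $\Lang$-formulas that do not depend on $h$. A level $\gamma$ and a point $x$ together represent the node $\langle \gamma, x \bmod 2^{\gamma} \rangle$. The nodes represented by $\langle \gamma, x \rangle$ and $\langle \delta, y \rangle$ are equal if and only if $\gamma = \delta$ and $\gamma \leq \nu(x,y)$. They stand in the relation $\preccurlyeq$ if and only if $\gamma \leq \delta$ and $\gamma \leq \nu(x,y)$. Since $x \oplus \bot = x + 1$, they stand in the relation $S_h$ if and only if one of the following holds:
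\begin{itemize}
\item $\nu(x \oplus \bot, 0) < \gamma$, $\delta = \gamma$ and $\gamma \leq \nu(x \oplus \bot, y)$;
\item $\gamma \leq \nu(x \oplus \bot, 0)$, $\gamma < \top$, $\delta = \gamma + 1$ and $\delta \leq \nu(y,0)$.
\end{itemize}
The first clause describes a step within a level, and the second describes the step from the last node of one level to the first node of the next.

Hence each sentence $\Phi$ in the signature $\{ \preccurlyeq, S \}$ translates into an $\Lang$-sentence that holds in $\mathsf{Z}_h$ if and only if $\Phi$ holds in $\langle \mathsf{T}_h, S_h \rangle$. By Theorem~\ref{thm: completeness}, the truth value of $\Phi$ in $\langle \mathsf{T}_h, S_h \rangle$ is eventually constant. But $\mathsf{T}_h \in \EvenT$ if and only if $h$ is even. So $\EvenT \notin \Inv(S)$, whereas $\EvenT \in \Inv(<)$ by Lemmas~\ref{lemma: inclusions} and~\ref{lemma: tree upper}.
\end{proof}

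\begin{corollary}
There is a property of finite undirected graphs that belongs to $\Inv(\wit)$, and hence to $\Inv(<)$, but not to $\Inv(S)$.
\end{corollary}

\begin{proof}
Take the class of comparability graphs of even binary trees. In a binary tree, $x \preccurlyeq y$ if and only if every node comparable with $y$ is comparable with $x$. The left-to-right direction is clear. Conversely, the condition makes $x$ comparable with $y$, and if $y \prec x$, then the child of $y$ which is not below or equal to $x$ violates it. So the tree and its comparability graph are uniformly first-order definable from each other. A first-order sentence can also say of a graph that the relation so defined is a binary tree having that graph as its comparability graph. The proofs of Lemma~\ref{lemma: tree upper} and Theorem~\ref{thm: successor} therefore carry over.
\end{proof}

\subsection{Successor relations with Henkin witnesses}

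Let $\mathsf{B}_h$ have domain $\Int/2^h\Int$, with
\[
C(a,b,c) \iff \nu(a,b) \leq \nu(a,c).
\]
Its balls are the cosets of the subgroups generated by $2^{\gamma}$, for $0 \leq \gamma \leq h$. So $\mathsf{B}_h$ is a ball structure whose tree is isomorphic to $\mathsf{T}_h$, and $\mathsf{B}_h \in \EvenB$ if and only if $h$ is even. Let $R_h$ be the successor relation that lists the domain as $0, 1, \dots, 2^h - 1$. It is defined in $\mathsf{Z}_h$ by the formula $y = x \oplus \bot \land y \neq 0$.

\begin{theorem}\label{thm: henkin}
$\EvenB \notin \Inv(S,\wit)$.
\end{theorem}

\begin{proof}
Let $\Phi$ be a sentence in the signature $\Hen \{ C, S \}$. Collect the witness symbols that occur in $\Phi$, then those that occur in the formulas to which these symbols belong, and so on. Since the formula of a symbol comes from an earlier stage than the symbol itself, we obtain a finite list $w_1, \dots, w_k$. We can arrange it so that $w_i = \wit(\exists x\, \varphi_i)$, where $\varphi_i$ contains no witness symbols other than $w_1, \dots, w_{i-1}$.

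By recursion on $i$, we interpret $w_i$ by a total function on the points of $\mathsf{Z}_h$, defined by an $\Lang$-formula that does not depend on $h$. Suppose that this has been done for $w_1, \dots, w_{i-1}$. Replacing $C$, $S$ and these symbols by their definitions turns $\varphi_i(x,\bar{y})$ into an $\Lang$-formula $\varphi_i^{*}(x,\bar{y})$. Let $t_1, \dots, t_n$ be the terms provided for $\varphi_i^{*}$ by Theorem~\ref{thm: witnesses}. Interpret $w_i(\bar{y})$ as the first of $t_1(\bar{y}), \dots, t_n(\bar{y})$ that satisfies $\varphi_i^{*}(x,\bar{y})$, and as $0$ if there is none. The universal closure of the equivalence in Theorem~\ref{thm: witnesses} belongs to $\W^{+}$. Hence, for all sufficiently large $h$, this function returns a witness for $\exists x\, \varphi_i$ whenever there is one.

For $h$ large enough to serve all $i \leq k$, we can complete these interpretations to a Henkin expansion of $\langle \mathsf{B}_h, R_h \rangle$, by choosing the remaining witnesses arbitrarily, stage by stage. Replacing the symbols of $\Phi$ by their definitions gives an $\Lang$-sentence $\Phi^{*}$, which holds in $\mathsf{Z}_h$ if and only if $\Phi$ holds in this expansion. If $\Phi$ defined $\EvenB$ invariantly, then for large $h$ the sentence $\Phi^{*}$ would hold in $\mathsf{Z}_h$ exactly when $h$ is even. This contradicts Theorem~\ref{thm: completeness}.
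\end{proof}

\begin{corollary}
We have
\begin{align*}
& \FO \subsetneq \Inv(S) \subsetneq \Inv(S,\wit) \subsetneq \Inv(<), \\
& \FO \subsetneq \Inv(\wit) \subsetneq \Inv(\epsilon) \subseteq \Inv(<).
\end{align*}
Moreover, $\Inv(\wit) \nsubseteq \Inv(S)$ and $\Inv(\epsilon) \nsubseteq \Inv(S,\wit)$.
\end{corollary}

\begin{proof}
The inclusions are those of Lemma~\ref{lemma: inclusions}, and $\FO \neq \Inv(S)$ is Rossman's part of Theorem~\ref{thm: known}. By Lemma~\ref{lemma: tree upper} and Theorem~\ref{thm: successor}, $\EvenT$ belongs to $\Inv(\wit)$ but not to $\Inv(S)$. By Lemma~\ref{lemma: ball upper} and Theorem~\ref{thm: henkin}, $\EvenB$ belongs to $\Inv(\epsilon)$ but not to $\Inv(S,\wit)$. The remaining claims follow from these two facts.
\end{proof}

\subsection{Relationship with $p$-adic model theory}

The contrast behind Theorem~\ref{thm: henkin} has a well-known infinite counterpart. The $p$-adic fields have definable Skolem functions \cite{vdD}, but they do not eliminate imaginaries \cite{SM}: one can choose a point from a ball, given a name for the ball, but not independently of the name. Those fields are too rich for our purposes, since they define the parity of a valuation.

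The closest result to Theorem~\ref{thm: witnesses} that we know of concerns the additive group alone. For integers $a, b$, write $a \mid_2 b$ if $\ord a \leq \ord b$, with $\ord 0 \assign \infty$, and write $D_m(a)$ if $m$ divides $a$.

\begin{theorem}[\cite{AdE}]\label{thm: AdE}
The theory of $\langle \Int, +, -, 0, 1, \mid_2, (D_m)_{m \geq 1} \rangle$ has quantifier elimination.
\end{theorem}

This theorem does not supply the witness terms used in Theorem~\ref{thm: henkin}. It does give a second proof that $\EvenB \notin \Inv(S)$, and strengthens that statement in a different direction.

\begin{theorem}
No first-order sentence defines $\EvenB$ invariantly with the help of a cyclic group structure on the domain and a constant for a generator.
\end{theorem}

\begin{proof}
Let $y$ be any integer with $\ord y = h$. Then $\langle \mathsf{B}_h, +, 1 \rangle$ is interpreted in the structure of Theorem~\ref{thm: AdE}, uniformly in the parameter $y$. Two integers $a, b$ represent the same element if $y \mid_2 a - b$, and $C(a,b,c)$ holds if $a - b \mid_2 a - c$ or $y \mid_2 a - c$. So a given sentence about $\langle \mathsf{B}_h, +, 1 \rangle$ is equivalent to a quantifier-free condition $\psi(y)$.

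Take $y \assign 2^h N$, where $N$ is a fixed odd number divisible by the odd part of every $m$ such that $D_m$ occurs in $\psi$. Every term of $\psi$ has the form $ky + l$ with $k, l \in \Int$. For large $h$, the formula $D_m(ky + l)$ holds if and only if $m$ divides $l$. Moreover, $\ord(ky + l)$ is $\ord l$ if $l \neq 0$, and $h + \ord k$ otherwise. Hence every atomic subformula of $\psi$ eventually has a constant truth value, and $\psi$ cannot detect the parity of $h$.
\end{proof}

\section{Conclusions and Open Problems}

An order is more informative than a successor relation, even for queries that do not depend on either. The two properties we have used locate the difference. To define $\EvenT$ it is enough to choose one child of each node, which a Henkin witness can do and a successor relation in general cannot. To define $\EvenB$ we make such a choice independently of how the node is named, and here even a successor relation with witnesses falls short. In both cases the lower bound needs invariance only on one sequence of structures, while the defining sentence is invariant on all finite structures.

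Our results do not settle the following questions:
\begin{itemize}
\item Is $\Inv(\epsilon)$ properly contained in $\Inv(<)$? Both of our properties belong to $\Inv(\epsilon)$, so a separation would require new examples.
\item Is $\Inv(S)$ contained in $\Inv(\wit)$, or at least in $\Inv(\epsilon)$? We have only refuted the converse inclusions.
\item Does successor-invariant logic collapse to first-order logic on arbitrary finite trees with their ancestor order? The relation $S_h$ relies on the symmetry of complete trees, and we do not know what should replace it in general.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AV} S.~Abiteboul and V.~Vianu, Non-determinism in logic-based languages, \emph{Annals of Mathematics and Artificial Intelligence} 3 (1991), 151--186.

\bibitem{AdE} E.~Alouf and C.~d'Elb\'ee, A new dp-minimal expansion of the integers, \emph{Journal of Symbolic Logic} 84 (2019), 632--663.

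\bibitem{BS} M.~Benedikt and L.~Segoufin, Towards a characterization of order-invariant queries over tame graphs, \emph{Journal of Symbolic Logic} 74 (2009), 168--186.

\bibitem{BG} A.~Blass and Y.~Gurevich, The logic of choice, \emph{Journal of Symbolic Logic} 65 (2000), 1264--1310.

\bibitem{vdD} L.~van den Dries, Algebraic theories with definable Skolem functions, \emph{Journal of Symbolic Logic} 49 (1984), 625--629.

\bibitem{Eickmeyer} K.~Eickmeyer, J.~van den Heuvel, K.~Kawarabayashi, S.~Kreutzer, P.~Ossona de Mendez, M.~Pilipczuk, D.~A.~Quiroz, R.~Rabinovich and S.~Siebertz, Model-checking on ordered structures, \emph{ACM Transactions on Computational Logic} 21(2) (2020).

\bibitem{Grange} J.~Grange, Successor-invariant first-order logic on classes of bounded degree, \emph{Logical Methods in Computer Science} 17(3) (2021).

\bibitem{GS} M.~Grohe and T.~Schwentick, Locality of order-invariant first-order formulas, \emph{ACM Transactions on Computational Logic} 1 (2000), 112--130.

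\bibitem{Kaplansky} I.~Kaplansky, Maximal fields with valuations, \emph{Duke Mathematical Journal} 9 (1942), 303--321.

\bibitem{Libkin} L.~Libkin, \emph{Elements of Finite Model Theory}, Springer, 2004.

\bibitem{Marker} D.~Marker, \emph{Model Theory: An Introduction}, Springer, 2002.

\bibitem{Otto} M.~Otto, Epsilon-logic is more expressive than first-order logic over finite structures, \emph{Journal of Symbolic Logic} 65 (2000), 1749--1757.

\bibitem{PP} F.~Paoli and A.~P\v{r}enosil, Sequent calculi for first-order ST, arXiv:2602.23568, 2026.

\bibitem{Potthoff} A.~Potthoff, \emph{Logische Klassifizierung regul\"arer Baumsprachen}, PhD thesis, Christian-Albrechts-Universit\"at Kiel, 1994.

\bibitem{Rossman} B.~Rossman, Successor-invariant first-order logic on finite structures, \emph{Journal of Symbolic Logic} 72 (2007), 601--618.

\bibitem{Schweikardt} N.~Schweikardt, A short tutorial on order-invariant first-order logic, in \emph{Computer Science -- Theory and Applications (CSR 2013)}, Lecture Notes in Computer Science 7913, Springer, 2013, 112--126.

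\bibitem{SM} P.~Scowcroft and A.~Macintyre, On the elimination of imaginaries from certain valued fields, \emph{Annals of Pure and Applied Logic} 61 (1993), 241--276.

\end{thebibliography}

\end{document}
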